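\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Uef}{U^{\vec e,\vec f}}
\newcommand{\UU}{\mathcal{U}^{\vec e,\vec f}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Pic}{Pic}
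\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Brill--Noether theory of arbitrary smooth curves on Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth curve on a Hirzebruch surface, and let $\Delta$ be its intersection with the directrix. Larson and Vemulapalli stratified $\Pic(C)$ by the splitting types of $L$ and $L(\Delta)$, and described the strata when $C$ is general. We prove that their dimension formula holds for every non-empty stratum of every smooth curve, in every characteristic. Their criterion for non-emptiness holds whenever $C$ is transverse to the directrix, and can fail otherwise. In characteristic zero the strata are reduced if, at the points of $\Delta$, the curve is transverse to the directrix and to the fibers. In particular, they are reduced for all smooth curves in $\pp^2$ and in $\pp^1\times\pp^1$.
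\end{abstract}

\maketitle

\section{Introduction}

The Brill--Noether theorem computes the dimension of the variety $W^r_d(C)$ of degree $d$ line bundles with at least $r+1$ sections, provided that the curve $C$ is general. If $C$ comes with a degree $k$ cover $\alpha\colon C\to\pp^1$, one can ask a finer question. A line bundle $L$ has \emph{splitting type} $\vec e=(e_1\le\dots\le e_k)$ if $\alpha_*L$ is isomorphic to $\cO(\vec e):=\bigoplus\cO_{\pp^1}(e_i)$. Such line bundles form a locally closed subscheme $U^{\vec e}(C)\subset\Pic(C)$, whose expected codimension is
\[u(\vec e)=\sum_{i<j}\max\{0,e_j-e_i-1\}.\]
These loci are well understood for general covers \cite{refined,llv}. Larson and Vemulapalli \cite{LV} described them for general curves in the plane and on Hirzebruch surfaces, where they behave quite differently.

Theorems about general curves do not say what happens on a curve given by a particular equation. The purpose of this paper is to show that on a Hirzebruch surface, generality can be dropped or replaced by an explicit condition. The statement is simplest on the quadric. We work over an algebraically closed field $\kk$. Smooth curves are assumed irreducible, $g$ denotes the genus, and $k\ge2$.

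\begin{thm}\label{quadric}
Let $C\subset\pp^1\times\pp^1$ be any smooth curve, with projections $\alpha$ and $\beta$ of degrees $k$ and $\delta$. Consider the scheme of line bundles $L$ of splitting type $\vec e$ such that $L\otimes\beta^*\cO(1)$ has splitting type $\vec f$. It is non-empty if and only if $f_k\ge e_k$, $f_i\ge e_{i+1}$ for $i<k$, and $\sum(f_i-e_i)=\delta$. In that case it is a local complete intersection of pure dimension
\[g-u(\vec e)-u(\vec f)+2h^1\big(\sHom(\cO(\vec e),\cO(\vec f))\big),\]
and in characteristic zero it is reduced.
\end{thm}

\subsection{Curves on an arbitrary Hirzebruch surface}
Let $C\subset\FF_m$ be a smooth curve whose projection $\alpha\colon C\to\pp^1$ has degree $k$. Let $D$ be the directrix; for $m=0$ this means any member of the other ruling. Put $\Delta=C\cap D$ and $\delta=\deg\Delta$. Following \cite{LV}, let
\[\Uef(C)=\{L\in\Pic(C):\alpha_*L\cong\cO(\vec e),\ \alpha_*L(\Delta)\cong\cO(\vec f)\}.\]
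We call $(\vec e,\vec f)$ \emph{admissible} if
\[f_i\ge e_i\ \ (i\le k),\qquad f_i\ge e_{i+1}-m\ \ (i<k),\qquad \sum(f_i-e_i)=\delta,\]
and we set
\[\rho=\rho(\vec e,\vec f)=g-u(\vec e)-u(\vec f)+h^1\big(\sHom(\cO(\vec e),\cO(\vec f))\otimes(\cO\oplus\cO(m))\big).\]
By \cite[Theorem 1.5]{LV}, only admissible pairs occur. The same theorem says that for admissible pairs and \emph{general} $C$, the scheme $\Uef(C)$ is non-empty of pure dimension $\rho$, and is smooth in characteristic zero. Our main result is the following.

\begin{thm}\label{main}
Let $C\subset\FF_m$ be any smooth curve, and let $(\vec e,\vec f)$ be admissible.
\begin{enumerate}
\item The scheme $\Uef(C)$ is either empty or a local complete intersection of pure dimension $\rho$. These schemes form a flat family over the space of all smooth curves in $|C|$.
\item If $\Delta$ is reduced, then $\Uef(C)$ is non-empty.
\item If $\operatorname{char}\kk=0$, and $\Delta$ is reduced and contains no ramification point of $\alpha$, then $\Uef(C)$ is reduced.
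\end{enumerate}
\end{thm}

The conditions on $\Delta$ are vacuous when $\delta=0$. This covers smooth plane curves, which are the case $m=1$, $\delta=0$. When $m=0$ the conditions can be arranged by moving $D$.

\begin{cor}\label{cor}
Let $C\subset\FF_m$ be a smooth curve with $\Delta$ reduced. Then $U^{\vec e}(C)$ is non-empty if and only if
$\sum_{i<k}\max\{0,e_{i+1}-e_i-m\}\le\delta$.
For fixed $m,k,\delta$, the dimensions of $U^{\vec e}(C)$ and $W^r_d(C)$ depend neither on $C$ nor on the characteristic.
\end{cor}

In the terminology of \cite[Section 5.2]{LV}, it follows that every smooth curve on $\pp^1\times\pp^1$ is abundant, and so is every smooth curve disjoint from the directrix. This was shown there for general curves and asked for all curves.

\begin{rem}
Section \ref{discuss} shows that several natural strengthenings of Theorem \ref{main} are false. On a curve tangent to the directrix, an admissible stratum can be empty or non-reduced. In part (3), ``reduced'' cannot be improved to ``smooth.'' Part (1) fails for torsion-free sheaves on integral curves.
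\end{rem}

\begin{rem}
Apart from \cite{LV}, the closest earlier work is the following. Chiantini and Migliore \cite{CM} found the degree matrices of the determinantal representations of a general plane curve. Nollau \cite{Nollau} computed the dimensions of the non-empty strata for general curves with $\delta=0$; see also \cite[Section 4]{Rayan}. Larson \cite{trig} described $U^{\vec e}(C)$ for all trigonal curves.
\end{rem}

\subsection{Methods and plan of the paper}
The dimension formula in \cite{LV} comes from the general fiber of a universal family. That argument, recalled in Section \ref{univ}, bounds special fibers only from below. Non-emptiness is proved in Section \ref{exist} by writing down a divisor.

The main work is the upper bound, proved in Section \ref{dim}. We pass from $L$ up to $L(\Delta)$ and then down to $L\otimes\alpha^*\cO(-m)$, one point at a time, and record how a basis of sections changes. The record is a closed oriented topological surface $\Sigma$ of genus at most $\rho$, with a rank one local system on it. A subvariety $Z$ of the stratum thus maps rationally to the torus $H^1(\Sigma,\Gm)$. A reciprocity law shows that this map is generically finite and that its image is tropically isotropic for the cup product. So $\dim Z$ is at most the genus of $\Sigma$. The argument uses valuations in place of tangent vectors, which is why it works in all characteristics. An additive version gives reducedness in Section \ref{red}. Theorem \ref{quadric} and Corollary \ref{cor} are deduced in Section \ref{ded}.

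Several ideas are borrowed. The surface $\Sigma$ is modeled on the conjugate surfaces of Goncharov and Kenyon \cite{GK} and on the decompositions by rulings and cells in \cite{STZ,Mellit}. The reciprocity law is proved with the determinant lines of Arbarello, De Concini and Kac \cite{ADK}, and its role resembles that of the tame symbol in \cite{CCGLS}. Measuring dimension by valuations is due to Bieri and Groves \cite{BG}. The divisors of Section \ref{exist} combine the Hecke transforms of the Hitchin section used by Hausel and Hitchin \cite{HH} with the standard ideals attached to a binary form \cite{Wood1}.

\section{Universal splitting loci and the proof of Theorem \ref{main}}\label{univ}

\subsection{Notation}
We write $(n)$ for the twist by $\cO_{\pp^1}(n)$ or its pullback. Define $H$ by $\cO(H)=\cO(D)(m)$. Let $y$ be an equation of $D$, and let $x$ be a section of $\cO(H)$ that does not vanish on $D$. Then $C$ has an equation
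\[P=\sum_{i=0}^kP_i\,x^iy^{k-i},\qquad P_i\in H^0(\pp^1,\cO(\delta+(k-i)m)).\]
Adjunction gives $\omega_\alpha=\cO_C(C-H-D)$ and $g=\binom k2m+(k-1)(\delta-1)$. We put $a_+=\max\{a,0\}$, and we let $[a=b]$ be $1$ if $a=b$ and $0$ otherwise.

\begin{lem}\label{rho}
If $(\vec e,\vec f)$ is admissible, then
\[\rho=1-k+\sum_{i<j}\Big((f_i-e_j+1)_++(f_i-e_j+m+1)_+-[e_i=e_j]-[f_i=f_j]\Big).\]
\end{lem}
\begin{proof}
A pair $i<j$ contributes $e_j-e_i-1+[e_i=e_j]$ to $u(\vec e)$, and similarly to $u(\vec f)$. Only the summands $\cO(f_i-e_j)$ and $\cO(f_i-e_j+m)$ with $i<j$ contribute to the $h^1$, and $h^1(\cO(d))=(d+1)_+-(d+1)$. So the pair contributes to $\rho-g$ the displayed summand minus $m+(f_i-e_i)+(f_j-e_j)$. These last quantities add up to $g+k-1$.
\end{proof}

\subsection{Matrices}\label{matrices}
For $L\in\Pic(C)$, put $E=\alpha_*L$ and $F=\alpha_*L(\Delta)$. Multiplication by $y$ and by $-x$ gives maps $A\colon E\to F$ and $B\colon E\to F(m)$. The matrix $M=Ax+By$ has cokernel $L(\Delta)$, and $\det M$ is an equation of $C$.

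Let $\cS\subset|C|$ be the open set of smooth curves, and let $\UU\to\cS$ be the universal splitting locus. Its fibers give the scheme structure on $\Uef(C)$. We use the following consequence of Wood's parameterization \cite{Wood2}, proved in \cite[Lemma 2.7 and Corollary 2.8]{LV}. The pairs $A\colon\cO(\vec e)\to\cO(\vec f)$, $B\colon\cO(\vec e)\to\cO(\vec f)(m)$ for which $\det M$ defines a curve in $\cS$ form a torsor over $\UU$ under $(\Aut\cO(\vec e)\times\Aut\cO(\vec f))/\Gm$. If $\UU$ is non-empty, it is smooth and irreducible of dimension $\dim\cS+\rho$.

\subsection{Reduction to three statements}
From now on $(\vec e,\vec f)$ is admissible.

\begin{prop}\label{pexist}
If $\Delta$ is reduced, then $\Uef(C)\neq\emptyset$.
\end{prop}

\begin{prop}\label{pdim}
Every irreducible subvariety $Z\subset\Uef(C)$ has $\dim Z\le\rho$.
\end{prop}

\begin{prop}\label{pred}
Under the hypotheses of Theorem \ref{main}(3), the scheme $\Uef(C)$ is smooth at a general point of each component.
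\end{prop}

\begin{proof}[Proof of Theorem \ref{main} assuming the propositions]
By Proposition \ref{pdim}, the morphism of smooth varieties $\UU\to\cS$ has fibers of dimension at most $\dim\UU-\dim\cS$. It is therefore flat, and its non-empty fibers are local complete intersections of pure dimension $\rho$. Part (2) is Proposition \ref{pexist}. Part (3) follows from Proposition \ref{pred}, since a generically reduced Cohen--Macaulay scheme is reduced.
\end{proof}

\section{Explicit divisors and the proof of Proposition \ref{pexist}}\label{exist}

Let $z=x/y$, a rational section of $\cO_C(m)$. Every rational function on $C$ is uniquely a polynomial in $z$ of degree less than $k$, whose $j$th coefficient is a rational section of $\cO_{\pp^1}(-jm)$. For a divisor $T$ on $C$, the degree in $z$ filters $\alpha_*\cO_C(T)$. The $j$th graded piece is the line bundle of leading coefficients. Over points of $\pp^1$ whose fibers miss $T$ and $\Delta$, the powers $z^j$ form a basis, so this line bundle agrees with $\cO(-jm)$. We need two more local computations, in which we trivialize $\cO(1)$.

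First, take a fiber disjoint from $\Delta$, with local equation $\tau$. A subdivisor $T$ of degree $r$ in this fiber is cut out by a monic polynomial $Q(z)$ of degree $r$. Locally $\alpha_*\cO(-T)$ has the basis $\tau,\dots,\tau z^{r-1},Q,\dots,z^{k-1-r}Q$. So the $j$th leading coefficient has order $1$ if $j<r$, and order $0$ otherwise.

Second, take a fiber meeting $\Delta$, so that $P_k$ is a local parameter. Let
\[\zeta_j=P_kz^j+\dots+P_{k-j}=-(P_{k-j-1}z^{-1}+\dots+P_0z^{j-k}).\]
The two expressions show that $\zeta_j$ is a section of $\cO(-\Delta)$. For $-1\le n\le k-1$, we claim that $1,\dots,z^n,\zeta_{n+1},\dots,\zeta_{k-1}$ is a local basis of $\alpha_*\cO(n\Delta)$. For $n=k-1$ this holds because $\cO((k-1)D-C)$ has degree $-1$ on the fibers of $\FF_m$. For smaller $n$, these sections span a subsheaf of $\alpha_*\cO(n\Delta)$, and both sheaves have colength $k-1-n$ in $\alpha_*\cO((k-1)\Delta)$. So the $j$th leading coefficient has order $1$ if $j>n$, and order $0$ otherwise.

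Now write $\Delta=\Delta_0+\dots+\Delta_{k-1}$ with $\Delta_j$ effective of degree $f_{k-j}-e_{k-j}$. For $1\le r\le k-1$, put $b_r=f_{k-r}-e_{k-r+1}+m\ge0$. Choose $\sum b_r$ distinct fibers disjoint from $\Delta$. Let $T$ be the sum of one subdivisor of each, where $b_r$ of the subdivisors have degree $r$. Set
\[L=\cO_C\Big(\sum_j(j-1)\Delta_j-T\Big).\]
The $j$th graded pieces of $\alpha_*L$ and $\alpha_*L(\Delta)$ have degrees
\[d_j=-jm-\sum_{l\le j}\deg\Delta_l-\sum_{r>j}b_r\qquad\text{and}\qquad d'_j=d_j+\deg\Delta_j.\]
Thus $d_j'-d_j=f_{k-j}-e_{k-j}$ and $d'_j-d_{j-1}=b_j-m=f_{k-j}-e_{k-j+1}$. After twisting $L$ so that $d_0=e_k$, we get $d_j=e_{k-j}$ and $d_j'=f_{k-j}$ for all $j$. These sequences are non-increasing, so both filtrations split. Hence $L\in\Uef(C)$. \qed

\section{A reciprocity law and the proof of Proposition \ref{pdim}}\label{dim}

If $g=0$, then $\Pic(C)$ is discrete and reduced. Since $\rho\ge0$ by \cite[Theorem 1.5]{LV}, Propositions \ref{pdim} and \ref{pred} are then clear. So assume $g\ge1$. Then $\alpha$ is separable: otherwise $T_C$ would be the restriction of the relative tangent bundle $\cO(H+D)$, which has positive degree on $C$. Both propositions may be checked after extending the ground field.

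\subsection{Choice of coordinates}\label{coords}
Fix a nonzero form $G$ of degree $m$ on $\pp^1$, and let $\varphi=x/(Gy)$. This is a non-constant function on $C$, because $k\ge2$. Pass to an uncountable algebraically closed field $\kk_0\supset\kk$. Choose a coordinate $t$ on $\pp^1$ for which $0$ is very general and then $\infty$ is general. We may assume the following.
\begin{itemize}
\item The fibers $\alpha^*0=p_0+\dots+p_{k-1}$ and $\alpha^*\infty=q_0+\dots+q_{k-1}$ are reduced and miss $\Delta$, and $G$ does not vanish at $0$ or $\infty$.
\item The $2k$ values $\varphi(p_i),\varphi(q_j)$ are distinct. In characteristic zero, $\varphi'=d\varphi/dt$ does not vanish at any $p_i$.
\item The class of $\sum_i(p_i-p_0)$ generates a dense subgroup of $\Pic^0(C)$.
\end{itemize}
For the last condition, note that $\Pic^0(C)$ has countably many proper closed subgroups. None contains the whole curve $\{\cO_C(1)\otimes\cO_C(-kp):p\in C\}$, since the classes $k(p-p')$ generate $\Pic^0(C)$.

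Let $c$ be transcendental over $\kk_0$, and take $\kk=\overline{\kk_0(c)}$ as the ground field. Let $\Theta$ be the divisor of $x-cGy$ on $C$. It misses $\Delta$ and the two fibers. Each of its points $b$ either is defined over $\kk_0$ or satisfies $\varphi(b)=c$. From now on, put
\[z=G(t)(\varphi-c),\qquad \lambda_i=z(p_i),\qquad \mu_j=(t^{-m}z)(q_j),\qquad \omega=\frac{dz}{tz}.\]
The function $z$ has divisor $\Theta-\Delta-m\,\alpha^*\infty$.

\begin{lem}\label{indep}
Let $n_0,\dots,n_{k-1}$ be integers, and let $b$ range over the points of $\Delta+\Theta$. Each of the following conditions implies that all $n_i$ are equal.
\begin{enumerate}
\item $\prod\lambda_i^{n_i}$ lies in the multiplicative group generated by $\kk_0^*$, the $\mu_j$ and the $t(b)$.
\item The characteristic is zero, and $\sum n_i\Res_{p_i}\omega$ lies in the additive group generated by $\kk_0$ and the $1/t(b)$.
\end{enumerate}
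\end{lem}
\begin{proof}
We take norms and traces to $\kk_0(c)$ from a finite extension over which all the points $b$ are defined. If $\varphi(b)=c$, then the field of definition of $b$ is a copy of $\kk_0(C)$, in which $c$ corresponds to $\varphi$.

(1) For such $b$, the norm of $t(b)$ is a power of a function of $c$ with divisor $\sum[\varphi(p_i)]-\sum[\varphi(q_j)]$. So the norm of each generator has the same order at all $k$ points $c=\varphi(p_i)$. The norm of $\prod\lambda_i^{n_i}$ has orders proportional to the $n_i$.

(2) Put $r_i=\varphi'(p_i)/(\varphi(p_i)-c)$. These elements are linearly independent modulo $\kk_0$, and $\Res_{p_i}\omega\equiv r_i$. By the residue theorem for $d\varphi/(t(\varphi-c))$, the trace of each $1/t(b)$ is congruent to a multiple of $\sum r_i$.
\end{proof}

\begin{lem}\label{jac}
Let $\Gamma$ be a smooth projective curve and $\cL$ a line bundle on $C\times\Gamma$. If the restrictions of $\cL$ to the curves $p_i\times\Gamma$ are all isomorphic, then the induced map $\Gamma\to\Pic(C)$ is constant.
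\end{lem}
\begin{proof}
The homomorphism $\Pic^0(C)\to\Pic^0(\Gamma)$ defined by $\cL$ kills $\sum(p_i-p_0)$, so it is zero. Hence its transpose $\Pic^0(\Gamma)\to\Pic^0(C)$ is zero.
\end{proof}

\subsection{Adapted bases}
Let $K\supset\kk$ be a field and $L$ a line bundle on $C_K$. Fix generators of the fibers of $L$ at the $p_i$ and $q_j$. Let $W(L)$ be the space of sections of $L$ over the complement of these $2k$ points. It is a free $K[t^{\pm1}]$-module of rank $k$. For $0\ne w\in W(L)$, define
\[o(w)=\min_i\,(k\ord_{p_i}w+i),\qquad o'(w)=\min_j\,(k\ord_{q_j}w+j).\]
Write $o(w)=kn+i$ and $o'(w)=kn'+j$ with $0\le i,j<k$. We say that $w$ \emph{joins} $p_i$ to $q_j$, and we put
\[\ell(w)=(t^{-n}w)(p_i),\quad \ell'(w)=(t^{n'}w)(q_j),\quad \wt(w)=\ell(w)/\ell'(w),\quad d(w)=n+n'.\]
The first three quantities lie in $K^*$. All four are unchanged under multiplication by $t$, which adds $(k,-k)$ to $(o,o')$.

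A $K[t^{\pm1}]$-basis $\bw$ of $W(L)$ is \emph{adapted} if its vectors join the $p_i$ bijectively to the $q_j$. In that case the vectors $t^nw$, with $w\in\bw$ and $n\in\ZZ$, form a $K$-basis on which $o$ and $o'$ are both injective. So the value of $o$ or $o'$ on a linear combination is the minimum over the terms.

\begin{lem}\label{adapted}
Adapted bases exist, and $\alpha_*L\cong\bigoplus_{w\in\bw}\cO(d(w))$ for any adapted basis $\bw$. Up to order and powers of $t$, any other adapted basis arises by replacing each $w\in\bw$ with
\begin{equation}\label{change}
a_ww+(\text{higher terms}),\qquad a_w\in K^*,
\end{equation}
where a higher term is a multiple of a vector of the $K$-basis on which both $o$ and $o'$ are larger than on $w$.
\end{lem}
\begin{proof}
The function $o+o'$ is bounded above in terms of $\deg L$. Take a basis maximizing $\sum(o+o')$. If two of its vectors start at the same $p_i$, we may assume that $o(w_1)=o(w_2)$ and $o'(w_1)\le o'(w_2)$. Subtracting a suitable multiple of $w_2$ from $w_1$ then increases the sum, which is impossible. The same holds for the $q_j$, so the basis is adapted.

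For an adapted basis, the vectors $t^{-n}w$ give a triangular basis of the fiber of $\alpha_*L$ at $0$, and the vectors $t^{n'}w$ do the same at $\infty$. This gives the splitting. Finally, the set of pairs $(o,o')$ attained on the $K$-basis is determined by the dimensions of the spaces $\{o\ge a,\ o'\ge a'\}$. Expanding a vector with the same pair as $w$ gives \eqref{change}.
\end{proof}

So $L$ determines a perfect matching between the $p_i$ and the $q_j$, whose edges carry the weights $\wt(w)$. The next lemma describes how it changes when a point is subtracted.

\begin{lem}\label{step}
Let $b\in C(\kk)$ with $t(b)\ne0,\infty$, and fix a generator of the fiber of $L$ at $b$. There are an integer $r\ge1$ and vectors $\sigma_j\in W(L)$, $j\in\ZZ$, with the following properties.
\begin{enumerate}
\item We have $\sigma_j(b)=1$ and $\sigma_{j+r}=(t/t(b))\sigma_j$. The sequence $o(\sigma_j)$ is strictly increasing, and $o'(\sigma_j)$ is strictly decreasing.
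\item The vectors $\sigma_1,\dots,\sigma_r$, together with $k-r$ vectors vanishing at $b$, form an adapted basis of $W(L)$. Replacing each $\sigma_j$ by $\sigma_j-\sigma_{j+1}$ gives an adapted basis of $W(L(-b))$.
\item The splitting type of $L(-b)$ arises from that of $L$ by lowering one entry from some value $l$ to $l-1$. At least $r-1$ of the other entries equal $l$ or $l-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose an adapted basis in which the number $r$ of vectors not vanishing at $b$ is minimal. Suppose that two vectors $w,w'$ of the $K$-basis do not vanish at $b$, and that $o(w)<o(w')$ and $o'(w)<o'(w')$. Then they do not differ by a power of $t$, and subtracting a multiple of $w'$ from $w$ lowers $r$. So this does not happen. Listing the non-vanishing vectors by increasing $o$, and rescaling them, gives (1).

The differences $\sigma_j-\sigma_{j+1}$ and the remaining vectors form a basis of the kernel of evaluation at $b$. Moreover $o(\sigma_j-\sigma_{j+1})=o(\sigma_j)$ and $o'(\sigma_j-\sigma_{j+1})=o'(\sigma_{j+1})$. This gives (2).

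Shift the indices so that $\lfloor o'(\sigma_j)/k\rfloor$ is constant for $1\le j\le r$, and put $l=d(\sigma_r)$. Then $d(\sigma_j-\sigma_{j+1})$ equals $d(\sigma_j)$ for $1\le j<r$, and equals $l-1$ for $j=r$. Since $o(\sigma_r)-k<o(\sigma_j)\le o(\sigma_r)$ for $1\le j\le r$, every $d(\sigma_j)$ is $l$ or $l-1$.
\end{proof}

We have $\ell(\sigma_j-\sigma_{j+1})=\ell(\sigma_j)$ and $\ell'(\sigma_j-\sigma_{j+1})=-\ell'(\sigma_{j+1})$. Therefore
\begin{equation}\label{face}
\prod_{j=1}^r\wt(\sigma_j-\sigma_{j+1})=\pm\,t(b)\prod_{j=1}^r\wt(\sigma_j).
\end{equation}

\subsection{The surface attached to a line bundle}\label{surface}
Let $L$ be a line bundle on $C_K$ such that $L$ and $L(\Delta)$ have types $\vec e$ and $\vec f$. Order the points of $\Delta$ and of $\Theta$, with multiplicities, in any way. This gives a sequence
\begin{equation}\label{loop}
L=L_0\subset L_1\subset\dots\subset L_\delta=L(\Delta)\supset\dots\supset L_N=L(\Delta-\Theta),
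\end{equation}
in which each step adds or subtracts one point. All the $L_\nu$ have the same fibers at the $p_i$ and $q_j$. Multiplication by $z$ is an isomorphism $W(L_0)\to W(L_N)$. It preserves adapted bases and the matching, and it multiplies the weight of an edge from $p_i$ to $q_j$ by $\lambda_i/\mu_j$. We use it to close \eqref{loop} into a loop.

Apply Lemma \ref{step} at each step. Step $\nu$ removes $r_\nu$ edges from the matching and creates $r_\nu$ new ones. The old and new edges alternate around a cycle of length $2r_\nu$. Form the graph whose vertices are the $p_i$ and $q_j$, and whose edges are all those that appear along the loop. Here an edge keeps its identity until it is removed, and a newly created edge counts as new even if it has the same ends as an earlier one.

This graph is connected. Indeed, take a component, and follow around the loop the product of the weights of those edges of the current matching that lie in it. By \eqref{face}, the product $\prod\lambda_i/\prod\mu_j$ over the vertices of the component is, up to sign, a monomial in the $t(b)$. By Lemma \ref{indep}(1), the component contains every $p_i$, and hence every vertex.

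An edge that is never removed would be a component by itself. Since $k\ge2$, each edge is therefore created once and removed once. For each step, attach a $2r_\nu$-gon along its cycle. Orient the polygon so that removed edges run from $p$ to $q$ and created edges run from $q$ to $p$. Each edge then occurs as a side twice, with opposite orientations. The corners at a given vertex form a single cycle, ordered as in the loop. So we obtain a closed connected oriented surface $\Sigma$. It has $2k$ vertices, $\sum r_\nu$ edges and $N$ faces, so its genus is
\begin{equation}\label{genus}
h=1-k+\tfrac12\sum_\nu(r_\nu-1).
\end{equation}
Orient all edges from $p$ to $q$. By \eqref{face}, the weights form a cocycle on $\Sigma$ with values in $K^*/\kk^*$. Its class is a homomorphism
\[X\colon H_1(\Sigma,\ZZ)\to K^*/\kk^*,\]
which does not depend on the chosen generators of the fibers.

We may view \eqref{loop} as two descending chains starting at $L(\Delta)$. They end at bundles of types $\vec e$ and $\vec e-m=(e_1-m,\dots,e_k-m)$.

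\begin{lem}\label{hbound}
We have $h\le\rho$. The inequality is strict if a chain ending in type $\vec e-m$ begins by lowering an entry smaller than $f_k$.
\end{lem}
\begin{proof}
Consider one chain, with final type $\vec e\,'$, and keep the entries of the splitting type sorted throughout. By Lemma \ref{step}(3), $r_\nu-1$ is at most the number of pairs $i<j$ whose entries become equal, or cease to be equal, at step $\nu$.

Fix $i<j$. A value taken simultaneously by the $i$th and $j$th entries lies in $[e_j',f_i]$. Since the entries only decrease, each such value is shared during a single interval of time. This interval is entered once and left once, except that there is no entry at the start of the chain and no exit at its end. So the pair is counted at most
\[2(f_i-e'_j+1)_+-[f_i=f_j]-[e_i=e_j]\]
times, with equality only if every integer in $[e'_j,f_i]$ is shared at some time. Summing over pairs and over both chains, we get $h\le\rho$ from \eqref{genus} and Lemma \ref{rho}.

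Now suppose that $\vec e\,'=\vec e-m$ and that the first step lowers the $i$th entry, where $f_i<f_k$. Let $j$ be minimal with $f_j>f_i$. Admissibility gives $e'_j\le f_{j-1}=f_i$. But the $i$th and $j$th entries never share the value $f_i$, so the inequality is strict.
\end{proof}

\subsection{The reciprocity law}
In this subsection $K=\kappa((\epsilon))$ for a field $\kappa\supset\kk$. Let $v$ be the valuation and $R=\kappa[[\epsilon]]$. Write $\overline a\in\kappa^*$ for the leading coefficient of $a\in K^*$. Extend $L$ to a line bundle $\cL$ on $C_R$. Twisting $\cL$ by divisors of $C$ gives extensions $\cL_\nu$ of all the $L_\nu$. We take all generators of fibers to be generators over $R$.

\begin{lem}\label{recip}
\leavevmode
\begin{enumerate}
\item Let $\zeta\in H_1(\Sigma,\ZZ)$ be Poincar\'e dual to $v\circ X\in H^1(\Sigma,\ZZ)$. Then $X(\zeta)$ is a unit whose residue lies in $\kk^*$.
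\item Suppose that there are integers $n(p_i)$ and $n(q_j)$ such that the weight of every edge from $p_i$ to $q_j$ has valuation $n(p_i)-n(q_j)$. Then $n(p_0)=\dots=n(p_{k-1})$.
\end{enumerate}
\end{lem}

To prove this, we attach an invariant $\theta(\bw)\in\kappa^*/\{\pm1\}$ to each adapted basis and follow it around the loop. Signs are ignored in the rest of the subsection.

For $R$-lattices $\Lambda,\Lambda'$ in a finite-dimensional $K$-vector space, put
\[[\Lambda:\Lambda']=\det\nolimits_\kappa(\Lambda/\Lambda'')\otimes\det\nolimits_\kappa(\Lambda'/\Lambda'')^{-1},\]
where $\Lambda''$ is any common sublattice. These lines are canonically independent of $\Lambda''$, and they satisfy $[\Lambda_1:\Lambda_2]\otimes[\Lambda_2:\Lambda_3]=[\Lambda_1:\Lambda_3]$. They are also multiplicative with respect to filtrations of the vector space. The monomials in $\epsilon$ give a generator of $[R:\epsilon^nR]$, and multiplication by $\lambda\in\kk^*$ acts on this line by $\lambda^n$.

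Let $\bw$ be an adapted basis of $W(L_\nu)$. The bundle $\alpha_*L_\nu$ has two models on $\pp^1_R$. One is $\cE=\alpha_*\cL_\nu$. The other is $\cE_\bw=\bigoplus\cO_{\pp^1_R}(d(w))$, whose summands are generated by $w$ over $\Gm$, by $t^{-n}w$ near $0$, and by $t^{n'}w$ near $\infty$. For $a\gg0$, both models contain $\epsilon^a\cE$. These inclusions stay injective modulo the equation of any closed point of $\pp^1_\kappa$, so the two quotients are vector bundles on $\pp^1_\kappa$. Taking determinants gives a line bundle $[\cE:\cE_\bw]$ on $\pp^1_\kappa$.

Its fiber at $0$ is $[\cE|_0:\cE_\bw|_0]$. Filter $(\alpha_*L_\nu)|_0=K^k$ by vanishing at $p_0,p_1,\dots$ in turn. The graded lattices of $\cE|_0$ are all $R$, and those of $\cE_\bw|_0$ are the $\ell(w)R$. So the fiber at $0$ is $\bigotimes_w[R:\ell(w)R]$, which has a distinguished generator. The same holds at $\infty$, with $\ell'$ in place of $\ell$.

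Choose a generator $\psi$ of $[\cE:\cE_\bw]$ over $\Gm$. It is unique up to $\kappa^*t^{\ZZ}$. We define $\theta(\bw)$ to be the leading coefficient of $\psi$ at $0$ divided by its leading coefficient at $\infty$. These are computed using the parameters $t$ and $t^{-1}$ and the distinguished generators. For fixed $\nu$, the result depends only on the model $\cE_\bw$.

\begin{lem}\label{rules}
\leavevmode
\begin{enumerate}
\item The change of basis \eqref{change} multiplies $\theta$ by $\prod_w\overline{\wt(w)}^{\,v(a_w)}$.
\item The two bases in Lemma \ref{step}(2) have the same $\theta$.
\item If $\bw$ is an adapted basis of $W(L_0)$, then $\theta(z\bw)=\theta(\bw)\prod_w\lambda_i^{v(\ell(w))}\mu_j^{-v(\ell'(w))}$, where $w$ joins $p_i$ to $q_j$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Multiplying $w$ by a unit of $R$ does not change the model. Multiplying it by $\epsilon$ tensors $[\cE:\cE_\bw]$ with $\cO_{\pp^1_\kappa}(d(w))$ and replaces $\psi$ by $\psi\otimes w$. The two leading coefficients are then multiplied by $\overline{\ell(w)}$ and $\overline{\ell'(w)}$. This proves (1) when there are no higher terms.

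It remains to treat the case where all $a_w=1$. In both bases, multiply each vector $w$ by $\epsilon^{-a(o(w)+o'(w))}$ with $a\gg0$. This changes the two values of $\theta$ by the same factor. The higher terms now have coefficients in $R$. The change of basis is thus a unipotent automorphism of $\cE_\bw$; it is regular at $0$ and $\infty$ because higher terms have larger $o$ and $o'$. So the two models coincide.

(2) Let $\cE'$ and $\cE_{\bw'}$ be the models for the smaller line bundle. They are the kernels of the evaluation maps $\cE\to R$ and $\cE_\bw\to R$ at $b$, both of which are surjective. Hence the two maps
\[\cE'/\epsilon^a\cE'\to\cE/\epsilon^a\cE,\qquad \cE_{\bw'}/\epsilon^a\cE'\to\cE_\bw/\epsilon^a\cE\]
are injective, and each has cokernel $R/\epsilon^aR$ supported at $t(b)$. Their determinants have the same divisor. The ratio of the determinants is therefore an isomorphism $[\cE':\cE_{\bw'}]\cong[\cE:\cE_\bw]$. Near $0$ and $\infty$ both maps are the identity, so this isomorphism respects the distinguished generators.

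(3) Multiplication by $z$ identifies the two models for $\bw$ with the two models for $z\bw$ twisted by $\cO(m\cdot\infty)$. This twist does not affect $\theta$. On the factors $[R:\ell(w)R]$ and $[R:\ell'(w)R]$, the identification is induced by multiplication by $\lambda_i$ and by $\mu_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{recip}]
(1) Each edge $\eta$ is represented by a specific vector, of the form $\sigma_j$ or $\sigma_j-\sigma_{j+1}$, at the step that creates it, and by another at the step that removes it. Let $a_\eta\in K^*$ be the factor in \eqref{change} that takes the first to the second. If the edge passes from $L_N$ to $L_0$, we first transport the vector by $z^{-1}$.

We claim that $\zeta=\pm\sum_\eta v(a_\eta)\,\eta$. The boundary of each polygon carries the values $\ell(\sigma_j)$ and $\ell'(\sigma_j)$ at its vertices. Modulo $\kk^*$, these form a primitive of the weight cocycle on that polygon. The primitives on the two sides of $\eta$ differ by $a_\eta$. So $(a_\eta)$ is a cocycle on the dual cell decomposition that represents $X^{\pm1}$. The polygon that removes $\eta$ always lies on the same side of $\eta$, and the claim follows from the cellular description of Poincar\'e duality.

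For each $\nu$, take an adapted basis $\bw_\nu$ of $W(L_\nu)$ in which every vector is scaled as at the creation of its edge, with $\bw_N=z\bw_0$. By Lemma \ref{rules}(1) and (2), the ratio $\theta(\bw_\nu)/\theta(\bw_{\nu-1})$ is the product of $\overline{\wt(\eta)}^{\,v(a_\eta)}$ over the edges removed at step $\nu$. By Lemma \ref{rules}(3), $\theta(\bw_N)/\theta(\bw_0)\in\kk^*$. Hence the leading coefficient of $X(\zeta)$ lies in $\kk^*$. Finally, $v(X(\zeta))=0$ because the cup product is alternating.

(2) Call a basis vector joining $p_i$ to $q_j$ \emph{normalized} if $v(\ell(w))=n(p_i)$, or equivalently $v(\ell'(w))=n(q_j)$. By Lemma \ref{rules}(1), all normalized adapted bases of $W(L_\nu)$ have the same invariant $\theta_\nu$. In Lemma \ref{step}, the vector $\sigma_j-\sigma_{j+1}$ shares $\ell$ with $\sigma_j$ and shares $\pm\ell'$ with $\sigma_{j+1}$. So a single power of $\epsilon$ normalizes all the $\sigma_j$ and all their consecutive differences. By Lemma \ref{rules} and \eqref{face}, the ratio $\theta_\nu/\theta_{\nu-1}$ is then a power of $t(b)$. On the other hand,
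\[\theta_N/\theta_0=\prod_i\lambda_i^{n(p_i)}\prod_j\mu_j^{-n(q_j)}.\]
Now apply Lemma \ref{indep}(1).
\end{proof}

\subsection{Proof of Proposition \ref{pdim}}\label{pfdim}
Let $K=\kk(Z)$, and let $L$ be the restriction of a Poincar\'e bundle to $C_K$. Construct $\Sigma$ and $X$ as in Section \ref{surface}. By Lemma \ref{hbound}, it suffices to prove
\begin{equation}\label{goal}
\dim Z\le h.
\end{equation}
Put $n=\dim Z$; we may assume $n>0$. Let $X_1,\dots,X_{2h}\in K^*$ be monomials in the weights that represent the values of $X$ on a basis of $H_1(\Sigma,\ZZ)$.

\medskip
\emph{Step 1: the $X_i$ contain a transcendence basis of $K$.}
The construction involves finitely many sections and finitely many relations among them. It therefore spreads out to a dense open subset of $Z$ on which all the bases remain adapted, with the same orders. If the claim fails, this open subset contains a curve on which all the $X_i$ are constant. Let $\Gamma$ be its smooth projective model, and let $\cL$ be the pullback of the Poincar\'e bundle to $C\times\Gamma$.

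Over $\kk(\Gamma)$ we obtain the same surface $\Sigma$, and the class $X$ is trivial. So there are nonzero rational sections of the bundles $\cL|_{p_i\times\Gamma}$ and $\cL|_{q_j\times\Gamma}$ with respect to which all weights lie in $\kk^*$. At any point of $\Gamma$, the orders of these sections satisfy the hypothesis of Lemma \ref{recip}(2). Hence the sections belonging to $p_0,\dots,p_{k-1}$ have the same divisor. This contradicts Lemma \ref{jac}.

\medskip
\emph{Step 2: comparison with monomials.}
Say that $X_1,\dots,X_n$ is a transcendence basis. For $\beta\in\ZZ^n$, write $X^\beta$ for the corresponding monomial in these elements. For each $i>n$, fix a nontrivial polynomial relation among $X_1,\dots,X_n,X_i$. For $0\neq a\in\ZZ^n$, take the monomial valuation of $\kk(X_1,\dots,X_n)$ with $v_a(X^\beta)=a\cdot\beta$, and extend it to a discrete valuation $v_a\colon K^*\to\QQ$.

In the relation for $X_i$, at least two terms have minimal valuation. Up to a constant, the ratio of two terms has the form $X_i^jX^{-\beta}$, for one of finitely many pairs $(j,\beta)$. Let $a$ avoid finitely many hyperplanes, so that $a\cdot\beta\neq0$ for the pairs with $j=0$, and so that $a$ takes different values on distinct vectors $\beta/j$. Then all ratios of minimal terms have $j\ne0$ and the same value $\pi_i=\beta/j\in\QQ^n$. So they are constant multiples of powers of a single unit $X_i^jX^{-j\pi_i}$. The relation shows that the residue of this unit is algebraic over $\kk$, and hence lies in $\kk^*$.

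Define a surjective linear map $\pi\colon H_1(\Sigma,\QQ)\to\QQ^n$ by sending the first $n$ basis vectors to the standard basis and the others to the $\pi_i$. Then for every $\zeta\in H_1(\Sigma,\ZZ)$ and every sufficiently divisible $j$,
\begin{equation}\label{mono}
X(\zeta)^jX^{-j\pi(\zeta)}\ \text{ is a unit for $v_a$ with residue in }\kk^*.
\end{equation}
In particular $v_a\circ X=\pi^*a$. As $a$ varies, only finitely many maps $\pi$ occur.

\medskip
\emph{Step 3: isotropy.}
By Cohen's structure theorem, the completion of $K$ at $v_a$ has the form $\kappa((\epsilon))$ with $\kappa\supset\kk$. Let $\zeta$ be the class in Lemma \ref{recip}(1). It is Poincar\'e dual to a positive multiple of $\pi^*a$. By that lemma and \eqref{mono}, the monomial $X^{j\pi(\zeta)}$ is a unit with residue in $\kk^*$. For a monomial valuation, a nontrivial monomial of valuation zero has transcendental residue. So $\pi(\zeta)=0$. This says that $\pi^*a$ is orthogonal to all of $\pi^*\QQ^n$ under the cup product.

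Since $\ZZ^n$ is not contained in a finite union of hyperplanes, some $\pi$ occurs for a set of vectors $a$ spanning $\QQ^n$. For this $\pi$, the space $\pi^*\QQ^n$ is an $n$-dimensional isotropic subspace of the $2h$-dimensional symplectic space $H^1(\Sigma,\QQ)$. This proves \eqref{goal}. \qed

\subsection{Base points}
The case of equality gives a fact that we need in the next section.

\begin{lem}\label{base}
Let $Z$ be a component of $\Uef(C)$, and let $q\in C\smallsetminus\Delta$. For general $L\in Z$, the point $q$ is not a base point of $L(\Delta)(-f_k)$.
\end{lem}
\begin{proof}
If $m\ge1$, choose $x$ and $G$ in Section \ref{coords} so that both vanish at $q$. Then $q\in\Theta$. If $m=0$, move $D$ so that it passes through $q$, which does not change $\cO_C(\Delta)$. In both cases we may order the points so that a chain ending in type $\vec e-m$ begins with $L(\Delta)\supset L(\Delta-q)$. If $q$ is a base point for the generic $L\in Z$, then this step does not lower an entry equal to $f_k$. By \eqref{goal} and Lemma \ref{hbound}, we get $\dim Z<\rho$. But every component has dimension at least $\rho$, by Section \ref{matrices}.
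\end{proof}

\section{Tangent spaces and the proof of Proposition \ref{pred}}\label{red}

Assume the hypotheses of Theorem \ref{main}(3), and assume $g\ge1$. Make the choices of Section \ref{coords} with $x$ and $G$ having no common zero on $C$. Then the divisor
\[\mm=\Delta+\Theta+\alpha^*0\]
is reduced. Replace $x$ by $x-cGy$, so that $x$ cuts out $\Theta$. Let $Z$ be a component of $\Uef(C)$ with its reduced structure. We know that $\dim Z=\rho$.

\subsection{The differential of the determinant}
Let $\cN=\cO_C(C)$. For $L\in\Uef(C)$ with matrix $M$, define
\[\Phi\colon\sHom(E,F)\oplus\sHom(E,F(m))\to\alpha_*\cN,\qquad (A',B')\mapsto\tr\big(\adj(M)(A'x+B'y)\big).\]
For $j=0,1$, let $Q_j$ be the cokernel of $H^0(\Phi(-j))$. By Section \ref{matrices}, $Q_0$ is the cokernel of the differential of $\UU\to\cS$. Hence
\begin{equation}\label{tangent}
\dim T_L\Uef(C)=\rho+\dim Q_0.
\end{equation}
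We must show that $Q_0=0$ for general $L\in Z$.

Duality for $\alpha$ identifies $(\alpha_*\cN)^\vee$ with $\alpha_*\cO_C(-H-D)$. Under this identification, the transpose of $\Phi$ is given by multiplication:
\begin{equation}\label{transpose}
\xi\longmapsto(x\xi,\,y\xi)\in\sHom(F,E)\oplus\sHom(F(m),E).
\end{equation}
It suffices to check this over a general point of $\pp^1$. There we may take $y=1$, $A=1$ and $B=-\operatorname{diag}(x_1,\dots,x_k)$, so that $P=\prod(x-x_i)$. The value of $\Phi(A',B')$ at $x_i$ is $P'(x_i)(A'_{ii}x_i+B'_{ii})$, and duality pairs $n$ with $\xi$ to give $\sum n(x_i)\xi(x_i)/P'(x_i)$. This proves \eqref{transpose}.

Differentiating the entries of $M$ shows that $\partial P/\partial t$ lies in the image of $H^0(\Phi(-1))$. The Poincar\'e residue $n\mapsto n\,dt/(tz\,\partial P/\partial z)$ identifies $\cN(-1)$ with $K_C(\mm)$ and takes $\partial P/\partial t$ to $-\omega$. By Serre duality, $Q_1^*$ is therefore a subspace of $H^1(\cO_C(-\mm))$ that is annihilated by $\omega$.

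\begin{lem}\label{ineq}
For general $L\in Z$, we have $\dim Q_1\le\dim Q_0$.
\end{lem}
\begin{proof}
Let $J_\mm$ be the group of line bundles on $C$ with a trivialization along $\mm$. It is an extension of $\Pic(C)$ by the torus $\Gm^{\mm}/\Gm$, and its tangent spaces are $H^1(\cO_C(-\mm))$. Let $\widetilde Z\subset\widetilde U$ be the preimages of $Z$ and $\Uef(C)$. A point of $\widetilde U$ determines two objects on $\pp^1$:
\begin{itemize}
\item the inclusion $A\colon E\to F$, with trivializations of $E|_0$ and of $\operatorname{coker}A$;
\item the inclusion $B\colon E\to F(m)$, with trivializations of $E|_0$ and of $\operatorname{coker}B$.
\end{itemize}
Here we have fixed trivializations of $\cO(\Delta)|_\Delta$ and $\cO(\Theta)|_\Theta$. The sheaves of infinitesimal automorphisms of the two objects are $\sHom(F,E)(-1)$ and $\sHom(F(m),E)(-1)$. The sheaf $\cO_C(-\mm)$ maps to them by the twist of \eqref{transpose}. By Serre duality, $Q_1^*$ is the kernel of the induced map on $H^1$. So $Q_1^*$ consists of the tangent vectors to $J_\mm$ along which both objects deform trivially. In particular $Q_1^*\subset T\widetilde U$. By \eqref{tangent}, it suffices to show that $Q_1^*\cap T\widetilde Z=0$ at a general point of $\widetilde Z$.

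Suppose not. Over a dense open subset $\widetilde Z^\circ$, choose splittings of $E$ and $F$. This maps $\widetilde Z^\circ$ to a variety of pairs of objects as above, on which $\mathcal G=(\Aut\cO(\vec e)\times\Aut\cO(\vec f))^2$ acts with the isomorphism classes as orbits. Consider the induced map from $\mathcal G\times\widetilde Z^\circ$. At a general point, the kernel of its differential projects nontrivially to $T\widetilde Z$. By generic smoothness, a general fiber has positive-dimensional image in $\widetilde Z$. We obtain a smooth curve $\Gamma^\circ$ and a non-constant map $\Gamma^\circ\to\widetilde Z$ over which both objects form trivial families. The tangent vectors of this curve lie in $Q_1^*$. So $\omega$, viewed as an invariant $1$-form on $J_\mm$, pulls back to zero on $\Gamma^\circ$.

Let $\Gamma$ be the completion of $\Gamma^\circ$, and extend the family of line bundles to $\cL$ on $C\times\Gamma$. The trivializations become rational sections $\tau_b$ of $\cL|_{b\times\Gamma}$, for $b\in\mm$. Fix a point of $\Gamma$, with local parameter $\epsilon$, and let $n_b$ be the order of $\tau_b$ there. Near this point, the map to $J_\mm$ is the product of a regular map and the map $(\epsilon^{n_b})_b$ to the torus. On the torus, $\omega$ restricts to $\pm\sum_b(\Res_b\omega)\,d\log\tau_b$. Taking the residue at $\epsilon=0$ therefore gives
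\[\sum_{b\in\mm}n_b\Res_b\omega=0.\]
At the points of $\Delta+\Theta$ we have $\Res_b\omega=\pm1/t(b)$. By Lemma \ref{indep}(2), the sections $\tau_{p_i}$ all have the same divisor. By Lemma \ref{jac}, $L$ is constant along $\Gamma$. The ratios of the $\tau_{p_i}$ are then constant, so we may take the trivialization over $0$ to be constant too.

For two points of $\Gamma^\circ$, the trivializations of $\operatorname{coker}A$ now differ by an automorphism of $F$ that is the identity at $0$. Its characteristic polynomial has constant coefficients, so it is unipotent. It therefore acts trivially on $\operatorname{coker}A$, whose nonzero stalks are one-dimensional. The same holds for $\operatorname{coker}B$. Thus $\Gamma^\circ\to J_\mm$ is constant, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{pred}}
Let $L\in Z$ be general, and suppose that $Q_0\ne0$. Linear forms on $\pp^1$ give a pencil of maps $Q_1\to Q_0$. By Lemma \ref{ineq}, some nonzero linear form gives a map that is not surjective. Let $t_0$ be its zero. Then the image of $H^0(\Phi)$ does not span the fiber of $\alpha_*\cN$ at $t_0$. By \eqref{transpose}, there is a nonzero section $\xi$ of $\cO_C(-H-D)$ on the scheme $\alpha^{-1}(t_0)$ such that
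\begin{equation}\label{orth}
\tr(x\xi\circ A'(t_0))=\tr(y\xi\circ B'(t_0))=0
\end{equation}
for all global maps $A'\colon E\to F$ and $B'\colon E\to F(m)$. We show that $\xi$ vanishes at each point of this scheme.

Let $w\in H^0(F(-f_k))$. Apply \eqref{orth} to the maps that factor through $w$. Since $E^\vee(f_k)$ and $E^\vee(f_k+m)$ are globally generated, we get $x\xi w=y\xi w=0$, and so $\xi w=0$. There are finitely many ramification points of $\alpha$, and none lies in $\Delta$. By Lemma \ref{base}, none is a common zero of the sections $w$. So $\xi$ is supported on the reduced points of $\alpha^{-1}(t_0)$.

Next take $B'=A\circ\eta$ with $\eta\colon E\to E(m)$. The values $\eta(t_0)$ include all endomorphisms of $E|_{t_0}$ that preserve the Harder--Narasimhan flag. Multiplication by $y^2\xi$ is orthogonal to these under the trace form, so it is nilpotent. Hence $\xi$ is supported at the unique point $a$ of $D$ over $t_0$, which must be a point of $\Delta$.

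Now \eqref{orth} says that every section in the image of $H^0(\Phi)$ vanishes at $a$. But this image contains $\partial P/\partial t$ times any linear form, and $\partial P/\partial t$ does not vanish at $a$ because $P_k$ has simple roots. This contradiction shows that $Q_0=0$. \qed

\section{Proofs of Theorem \ref{quadric} and Corollary \ref{cor}}\label{ded}

\subsection{Proof of Theorem \ref{quadric}}
The projection $\beta$ is separable, since otherwise $T_C\cong\alpha^*T_{\pp^1}$ would have degree $2k>2$. So a general fiber $\Delta$ of $\beta$ is reduced. In characteristic zero it also avoids the ramification points of $\alpha$. Now apply Theorem \ref{main} with $m=0$, together with the fact that only admissible pairs occur. \qed

\subsection{Proof of Corollary \ref{cor}}
Each of $U^{\vec e}(C)$ and $W^r_d(C)$ is a finite union of strata $\Uef(C)$, indexed by a set of admissible pairs that is defined numerically. By Theorem \ref{main}, all these strata are non-empty of dimension $\rho(\vec e,\vec f)$. This proves the claim about dimensions. It also shows that the same types $\vec e$ occur on $C$ as on a general curve, and these are described by the stated inequality \cite[Corollary 1.9]{LV}. \qed

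\section{Limits of the theorem and open questions}\label{discuss}

\subsection{Counterexamples to stronger statements}
In the first two examples we index matrices so that $A_{ij}$ has degree $f_i-e_j$ and $B_{ij}$ has degree $f_i-e_j+m$.

\begin{example}[An empty stratum]
Let $m\ge1$, $k=4$, $\delta=2$ and $\vec e=(0,m+1,2m+1,3m+2)$. The only admissible $\vec f$ is $(1,m+1,2m+2,3m+2)$. The matrix $A$ is lower triangular with diagonal degrees $(1,0,1,0)$, and $B_{13}=B_{14}=0$. Suppose that $P_4=\det A$ is nonzero and has a double root $t_0$. Then the first row of $A(t_0)$ vanishes, and its last two columns are dependent. So the only cofactors that can be nonzero are those in positions $(1,3)$ and $(1,4)$. It follows that $P_3=\tr(\adj(A)B)$ vanishes at $t_0$, and the curve is singular. Thus $U^{\vec e}(C)$ is empty for every smooth $C$ tangent to the directrix, although it is non-empty for every other smooth curve in the linear system.
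\end{example}

\begin{example}[A non-reduced stratum]
Let $m\ge1$, $k=\delta=2$, $\vec e=(0,m+1)$ and $\vec f=(1,m+2)$, so that $\rho=0$. A smooth curve tangent to the directrix over $t=0$ has equation
\[t^2x^2+P_1xy+P_0y^2=\det\begin{pmatrix}tx&-y\\P_1x+P_0y&tx\end{pmatrix}.\]
For these types $A_{12}$ is always zero. So every first-order deformation of this matrix changes $P_2$ by a multiple of $t$. Hence $\UU\to\cS$ is not smooth at this point, and the zero-dimensional scheme $\Uef(C)$ is not reduced.
\end{example}

\begin{example}[A singular stratum]
In characteristic zero, let $C$ be a smooth plane sextic with equation $G_1G_5+G_3^2$, where $\deg G_i=i$. Let $L$ be the cokernel of $\left(\begin{smallmatrix}G_1&G_3\\-G_3&G_5\end{smallmatrix}\right)$. This matrix and $M$ present the same graded module. Comparing Fitting ideals shows that the entries of $\adj(M)$ lie in the ideal $(G_1,G_3,G_5)$. In degree $6$, this ideal has codimension at least $7-4-2=1$. So $Q_0\neq0$, and by \eqref{tangent} the stratum containing $L$ is singular at $L$.
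\end{example}

\begin{example}[Excess dimension on an integral curve]
Let $m=3$, $k=6$ and $\delta=0$. Let $C$ be the curve $x^6=t^2G$, where we set $y=1$ and $G$ is a squarefree form of degree $16$ not vanishing at $0$. It is integral by Eisenstein's criterion. For a polynomial $q(x)$ of degree at most $2$, let $I_q$ be the ideal sheaf of the subscheme $t^2=x^3+tq(x)=0$ of $C$. As in Section \ref{exist}, its pushforward has type $\vec e=(-15,-12,-9,-8,-5,-2)$. Lemma \ref{rho} gives $\rho(\vec e,\vec e)=2$. The sheaf $I_q(2)$ has a unique section up to scale, and its cokernel has annihilator $(t^2,x^3-tq(x))$. So the $I_q$ are pairwise non-isomorphic, and they form a family of dimension $3>\rho$.
\end{example}

\subsection{Questions}
Theorem \ref{main} determines the dimension of every non-empty stratum on every smooth curve. It leaves the following problems open.

\begin{question}
Which strata are non-empty when $m\ge1$ and $C$ is tangent to the directrix? Does the answer depend only on the multiplicities of $\Delta$?
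\end{question}

\begin{question}
Does Theorem \ref{main}(3) hold in positive characteristic, or without the condition on ramification points? In positive characteristic, are the strata of a general curve smooth?
\end{question}

\begin{thebibliography}{99}

\bibitem{ADK} E. Arbarello, C. De Concini and V. Kac, \emph{The infinite wedge representation and the reciprocity law for algebraic curves}, Proc. Sympos. Pure Math. \textbf{49}, Part 1 (1989), 171--190.

\bibitem{BG} R. Bieri and J. R. J. Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. \textbf{347} (1984), 168--195.

\bibitem{CM} L. Chiantini and J. Migliore, \emph{Determinantal representation and subschemes of general plane curves}, arXiv:1012.3396.

\bibitem{CCGLS} D. Cooper, M. Culler, H. Gillet, D. D. Long and P. B. Shalen, \emph{Plane curves associated to character varieties of $3$-manifolds}, Invent. Math. \textbf{118} (1994), 47--84.

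\bibitem{GK} A. B. Goncharov and R. Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 747--813.

\bibitem{HH} T. Hausel and N. Hitchin, \emph{Very stable Higgs bundles, equivariant multiplicity and mirror symmetry}, arXiv:2101.08583.

\bibitem{llv} E. Larson, H. Larson and I. Vogt, \emph{Global Brill--Noether theory over the Hurwitz space}, Geom. Topol. \textbf{29} (2025).

\bibitem{refined} H. Larson, \emph{A refined Brill--Noether theory over Hurwitz spaces}, arXiv:1907.08597.

\bibitem{trig} H. Larson, \emph{Refined Brill--Noether theory for all trigonal curves}, arXiv:2002.00142.

\bibitem{LV} H. Larson and S. Vemulapalli, \emph{Brill--Noether theory of smooth curves in the plane and on Hirzebruch surfaces}, arXiv:2408.12678.

\bibitem{Mellit} A. Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

\bibitem{Nollau} C. Nollau, \emph{Towards Brill--Noether theory for spectral curves}, arXiv:2408.11404.

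\bibitem{Rayan} S. Rayan, \emph{The Hitchin fibration for twisted Higgs bundles over the projective line}, arXiv:2612.14024.

\bibitem{STZ} V. Shende, D. Treumann and E. Zaslow, \emph{Legendrian knots and constructible sheaves}, Invent. Math. \textbf{207} (2017), 1031--1133.

\bibitem{Wood1} M. M. Wood, \emph{Rings and ideals parameterized by binary $n$-ic forms}, J. Lond. Math. Soc. \textbf{83} (2011), 208--231.

\bibitem{Wood2} M. M. Wood, \emph{Parametrization of ideal classes in rings associated to binary forms}, J. Reine Angew. Math. \textbf{689} (2014), 169--199.

\end{thebibliography}

\end{document}
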